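# Infinitely many connected components in the moduli of stable semiabelic pairs

Claude

*Autonomous unpublished manuscript*

## Abstract

Alexeev constructed a moduli space of stable semiabelic pairs and asked whether it is connected once the numerical type is fixed. I prove that in every dimension $g\ge4$, and for all but finitely many polarization types, it has infinitely many connected components. A single pair $(P,\Theta)$, equipped with different torus actions, already meets infinitely many of them. In dimension four there can be infinitely many isolated points. In dimensions one and two the space is connected.

## Contents

Introduction

1. Overview
2. Locked decompositions
3. Towers of frames
4. Dimension at least four
5. Dimension at most two
6. Further questions

References

## Introduction

The moduli space of [Ale1] parametrizes pairs $(P,\Theta)$, where $P$ is a projective variety with a semiabelian group action and $\Theta$ is an ample divisor. It contains the abelian torsors with a divisor, all their limits, and in general other irreducible components as well [Ale2]. Question 6 in [Ale1, §6] asks whether the space is connected when the numerical type is fixed.

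When the numerical type is a lattice polytope, Santos showed that the answer is no [San1, San2]. This paper treats the numerical type of a polarized abelian variety. Here connectedness fails in a way that is impossible for a polytope: the number of components is infinite.

In particular, the space is not of finite type. This requires a correction to [Ale1, 5.10.1], where it is said to be proper (the statement is repeated in [Nak, 13.4]). The space is locally of finite type and satisfies the valuative criterion, but it need not be quasi-compact. Already for $g=2$ it is connected and, for every nonprincipal polarization, not proper. Olsson's account [Ols] asserts properness only for the irreducible components, and that is not affected.

The problem is combinatorial. A pair has a periodic decomposition of a real vector space into lattice polytopes, and degeneration subdivides it. Santos proved disconnectedness by finding a part of a triangulation which no flip can change, and I follow this strategy. For a recent finite example in dimension four see [FG]. However, the argument of [San2] uses the boundary of a polytope, and a periodic decomposition has no boundary. Flips of periodic triangulations were studied by Dutour Sikirić and Garber [DG], in the case corresponding to principal polarizations.

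The decompositions constructed here consist of slabs which hold one another in place. Each slab is built on a tiling by parallelepipeds. The hyperplane between two slabs carries the common refinement of the two tilings, a lattice dicing in the sense of [ER], and this cannot change while the slabs stay fixed. A slab cannot slide, because its two neighbors force different diagonals on its top and bottom. In dimension three this picture resembles the layered triangulations of torus bundles with all edges of valence five or six; cf. [LSS]. In dimension four the sequence of slabs can be made to close up.

Two natural cases are not settled here: dimension three, and principal polarizations.

## 1. Overview

### 1.1. Fundamental definitions

I work over $\mathbb C$.

**A. Decompositions.**

*Definition 1.1.1.* Let $X$ be a lattice. A *polytopal decomposition* of $X_{\mathbb R}$ is a locally finite, face-to-face decomposition into lattice polytopes. These polytopes and their faces are its *cells*. A *decomposition* is the preimage of a polytopal decomposition under a surjection of lattices $X\to X'$. Each of its cells is the convex hull of the lattice points it contains.

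*Definition 1.1.2.* A polytopal decomposition $\Sigma$ is a *regular subdivision* of a decomposition $\Sigma'$ if every maximal cell $\delta\in\Sigma'$ carries a convex function $f_\delta$ such that:

1. the domains of linearity of the $f_\delta$ are the maximal cells of $\Sigma$;
2. $f_\delta-f_{\delta'}$ is affine on $\delta\cap\delta'$;
3. $f_\delta(x)/|x|\to+\infty$ as $x\to\infty$ in $\delta$.

**B. Pairs.**

*Definition 1.1.3* ([Ale1, 1.1.5, 1.1.9]). A *stable semiabelic pair* consists of a connected seminormal projective variety $P$, an action on it of a semiabelian variety $G$ of the same dimension, and an effective ample Cartier divisor $\Theta$. There must be finitely many orbits, none contained in $\Theta$. All stabilizers must be connected, reduced and contained in the toric part of $G$.

A *polarization type* is a group $H=\mathbb Z/d_1\times\dots\times\mathbb Z/d_g$ with $d_1|\cdots|d_g$. Its *exponent* is $d_g$. Let $\overline{\mathcal{AP}}_{g,H}$ be the stack of pairs having the numerical type of a $g$-dimensional abelian variety with a polarization of type $H$ [Ale1, 1.2.12, 1.2.13]. It is an algebraic stack, locally of finite type.

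**C. The results of Alexeev that are used.**

**1.1.4. Classification** ([Ale1, 1.2.7, 1.2.16(3), 2.2.7]). Consider a pair in $\overline{\mathcal{AP}}_{g,H}$ over an algebraically closed field, and let $X$ be the character lattice of the toric part of $G$. The pair determines, up to translation, a polytopal decomposition $\Sigma$ of $X_{\mathbb R}$, called its *complex*. It is periodic under a sublattice $Y$ of finite index. The pair is *totally degenerate* if $X$ has rank $g$, and then $X/Y\simeq H$.

Conversely, every such $(\Sigma,Y)$ of rank $g$ comes from a *standard pair*. To obtain it, glue the polarized toric varieties of the cells with trivial gluing data, take the sum of all monomials of degree one as the equation of $\Theta$, and divide by $Y$. If $\Sigma$ is a triangulation into unimodular simplices, this is the only pair with the given $(\Sigma,Y)$.

**1.1.5. Degeneration** ([Ale1, 2.8.6, 2.12.10, 5.7.1 and its proof]). A pair over the fraction field of a complete discrete valuation ring extends uniquely over the ring after a finite base change. Let $(X_\eta,\Sigma_\eta)$ and $(X_0,\Sigma_0)$ be the lattices and complexes of the geometric generic and special fibers. There is a surjection $p:X_0\to X_\eta$ such that, for suitable origins, $\Sigma_0$ is a regular subdivision of $p^{-1}\Sigma_\eta$.

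### 1.2. Main results

**Theorem 1.2.1** (see 4.1). *Let $g\ge4$, and suppose that the exponent of $H$ is not $1$, $2$, $3$ or $5$. Then $\overline{\mathcal{AP}}_{g,H}$ has infinitely many connected components. Moreover, there is one pair $(P,\Theta)$ which, with different actions of $\mathbb G_m^g$, gives points in infinitely many of these components.*

For each $g$ this omits $3g+1$ polarization types.

**Theorem 1.2.2** (see 4.2). *If $12$ divides the exponent of $H$, then $\overline{\mathcal{AP}}_{4,H}$ has infinitely many isolated points.*

**Theorem 1.2.3** (see 5.1, 5.2). *For $g\le2$ the stack $\overline{\mathcal{AP}}_{g,H}$ is connected. For $g=2$ and $H\ne0$ it is not of finite type.*

## 2. Locked decompositions

### 2.1. The definition

Let $\Delta$ be a polytopal decomposition of $\mathbb R^r\supset\mathbb Z^r$. Two lattice points are *adjacent* if they lie in a common cell. A *clique* is a set of pairwise adjacent lattice points.

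*Definition 2.1.1.* The decomposition $\Delta$ is *locked* if the following hold.

1. Every lattice point is a vertex, and every clique lies in a cell.
2. Let $z,z'$ be nonadjacent lattice points, and let $S$ be the set of lattice points adjacent to both. Then the polytopes
$$\operatorname{Conv}(A\cup\{z,z'\}),\qquad A\subset S\ \text{ a clique},$$
do not cover a neighborhood of $(z+z')/2$.

*Definition 2.1.2.* A decomposition $\Sigma$ of $X_{\mathbb R}$ *lies over* $\Delta$ via a surjective affine map $\pi:X\to\mathbb Z^r$ if $\pi$ sends every cell of $\Sigma$ into a cell of $\Delta$.

Call a subset of $X$ *good* if its image is a clique, and *bad* otherwise. For locked $\Delta$, a decomposition lies over $\Delta$ exactly when the lattice points of each cell form a good set.

### 2.2. Regular subdivisions

**Theorem 2.2.1.** *Let $\Delta$ be locked, and let $\Sigma$ be a regular subdivision of $\Sigma'$. If $\Sigma$ lies over $\Delta$ via $\pi$, then so does $\Sigma'$.*

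The proof adapts the usual passage between regular triangulations along a generic line of heights [GKZ, Ch. 7]. The heights will not be periodic.

*Proof.* Suppose that a maximal cell $\delta_0\in\Sigma'$ contains lattice points $w,w'$ with nonadjacent images.

Let $\eta:X\to\mathbb R$ be bounded. A *contact set* of $\eta$ is a set
$$\{x\in\delta\cap X:\ f_\delta(x)+\eta(x)=\ell(x)\},$$
where $\delta\in\Sigma'$ is maximal and $\ell$ is an affine function with $\ell\le f_\delta+\eta$ on $\delta\cap X$. By 1.1.2(2),(3), the contact sets are finite and their convex hulls form a polytopal decomposition $\Sigma(\eta)$. On each $\delta$ it is given by the lower convex envelope of the heights $f_\delta+\eta$.

If $z,z'$ belong to a contact set, then every contact set whose convex hull contains $(z+z')/2$ contains both $z$ and $z'$. Indeed, a supporting affine function which meets the envelope at the midpoint must meet it at both ends.

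*Step 1: generic heights.* Let $\sigma\subset\delta$ be a maximal cell of $\Sigma$. At the lattice points $x\in\delta\setminus\sigma$, the function $f_\delta$ exceeds the affine extension of $f_\delta|_\sigma$ by at least $c(1+|x|)$, for some $c>0$. Hence $\sigma$ is a union of cells of $\Sigma(\eta)$ whenever $\eta\ge0$ everywhere and $\eta$ is small enough on $\sigma$.

Each lattice point lies in finitely many $\sigma$. We can therefore choose $\eta_0:X\to[0,1]$ so that:

- $\Sigma(\eta_0)$ refines $\Sigma$;
- the values of $\eta_0$ are linearly independent over $\mathbb Q$, modulo the $\mathbb Q$-span of the countably many numbers $f_\delta(x)$ with $x\in\delta\cap X$.

All contact sets of $\eta_0$ are good. For $s\ge0$ put
$$\eta_s=\eta_0-s(1_w+1_{w'}).$$

*Step 2: for large $s$ there is a bad contact set.* Put $m=(w+w')/2$. The envelope of $f_{\delta_0}+\eta_s$ at $m$ is at most $\mathrm{const}-s$.

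Suppose that all contact sets are good. Write $m$ as a convex combination of the points of a contact set in $\delta_0$. At most one of $w,w'$ occurs, say $w$, with weight $\lambda\ge0$. The images of all the points are adjacent to $\pi(w)$, so they are at bounded distance from it. Since $\pi(m)\ne\pi(w)$, we get $\lambda\le\lambda_0<1$, with $\lambda_0$ independent of $s$. By convexity of $f_{\delta_0}$, the envelope at $m$ is at least $f_{\delta_0}(m)-\lambda_0s$. For large $s$ this is a contradiction.

*Step 3: there is a first such $s$.* A contact set of $\eta_s$ which avoids $w,w'$ is also a contact set of $\eta_0$, so it is good.

Consider a contact set in $\delta$ containing $w$. The tangent cone of $\delta$ at $w$ is generated by finitely many vectors $x_i-w$ with $x_i\in\delta\cap X$. For bounded $s$, the number $\ell(w)$ is bounded and the numbers $\ell(x_i)$ are bounded above. Thus $\ell(x)\le\mathrm{const}\cdot(1+|x|)$ on $\delta$. By 1.1.2(3), the contact set lies in a fixed finite set. The same holds for $w'$.

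So on a bounded interval of $s$ there are finitely many candidates for a full-dimensional bad contact set. For each candidate, being contained in a contact set is a closed condition on $s$. Hence there is a least $s_0$ for which a bad contact set exists, and $s_0>0$.

*Step 4: the contact sets at $s_0$.* A contact set of $\eta_{s_0}$ has at most one affine dependence, up to scale. Indeed, a rational dependence $(\lambda_x)$ gives
$$\sum\lambda_x\bigl(f_\delta(x)+\eta_0(x)\bigr)=s_0(\lambda_w+\lambda_{w'}).$$
Given two independent dependences, some nonzero rational combination has zero right-hand side. This contradicts the choice of $\eta_0$.

Choose $z,z'$ with nonadjacent images in a contact set of $\eta_{s_0}$. Let $A$ be any full-dimensional contact set containing both. For $s$ slightly less than $s_0$, the set $A$ is subdivided according to the heights $1_w+1_{w'}$. The subdivision is nontrivial, because $A$ is bad. Therefore $A$ has exactly one dependence, and the maximal pieces are
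$$A\setminus\{a\},\qquad a\in Z,$$
where $Z$ is the positive or the negative support of the dependence.

These pieces are good, so $Z\subset\{z,z'\}$. If $Z$ were a single point, that point would lie in the convex hull of the rest of $A$, and $A$ would be good. Hence $Z=\{z,z'\}$. Consequently $\pi(A\setminus\{z,z'\})$ is a clique whose points are adjacent to both $\pi(z)$ and $\pi(z')$.

The convex hulls of these sets $A$ cover a neighborhood of $(z+z')/2$. The map $\pi_{\mathbb R}$ is open, so this contradicts 2.1.1(2). $\square$

### 2.3. Connected components

*Definition 2.3.1.* Let $M(\Delta)$ be the set of points of $\overline{\mathcal{AP}}_{g,H}$ whose complex lies over $\Delta$ via some $\pi$.

**Theorem 2.3.2.** *If $\Delta$ is locked, then $M(\Delta)$ is open and closed.*

*Proof.* The stack is locally Noetherian, so it suffices to show that $M(\Delta)$ is stable under specialization and generization. Every specialization is realized over a complete discrete valuation ring. We use the notation of 1.1.5.

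If $\Sigma_\eta$ lies over $\Delta$ via $\pi$, then $\Sigma_0$ lies over $\Delta$ via $\pi\circ p$.

Conversely, let $\Sigma_0$ lie over $\Delta$ via $\pi$. By Theorem 2.2.1, so does $p^{-1}\Sigma_\eta$. Its cells are invariant under $\ker p$, while the cells of $\Delta$ are bounded. Hence $\pi$ factors through $p$, and $\Sigma_\eta$ lies over $\Delta$. $\square$

To tell these sets apart, we need an invariant. For periodic $\Delta$, let $D(\Delta)$ be the largest value of $|\det(v_1,\dots,v_r)|$, where the $v_i$ are edge vectors of $\Delta$. The edges need not meet.

**Lemma 2.3.3.** *Fix a periodic polytopal decomposition $\Sigma$. Then $D(\Delta)$ is bounded as $\Delta$ ranges over the locked periodic decompositions over which $\Sigma$ lies.*

*Proof.* Let $E$ be the finite set of differences of two lattice points lying in a common cell of $\Sigma$. The preimage under $\pi$ of a cell of $\Delta$ meets each cell of $\Sigma$ in a face, so it is a union of cells.

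Applied to a vertex, this shows that $\ker\pi_{\mathbb R}$ is spanned by elements of $E$. Hence there are finitely many possibilities for the linear part of $\pi$, up to $\mathrm{GL}_r(\mathbb Z)$.

An edge of $\Delta$ has no lattice points besides its ends, so it is the image of a cell of $\Sigma$. Thus every edge vector lies in $\pi(E)$, and the lemma follows. $\square$

## 3. Towers of frames

### 3.1. The construction

Let $L\simeq\mathbb Z^n$. We write points of $L_{\mathbb R}\times\mathbb R$ as $(p,h)$ and call $h$ the *level*.

*Definition 3.1.1.* A *frame* is a basis $B=\{\xi_1,\dots,\xi_n\}$ of $L^*$, taken up to order and signs. Let $e_1,\dots,e_n$ be the dual basis. A *box* of $B$ is a set
$$C=\Bigl\{c+\sum\epsilon_ie_i:\ \epsilon_i\in\{0,1\}\Bigr\},\qquad c\in L.$$

*Definition 3.1.2.* A *tower* is a sequence of frames $B_k$ with boxes $C_k$, for $k\in\mathbb Z$, satisfying the following conditions.

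- **(T1)** Any $n$ linearly independent forms in $B_{k-1}\cup B_k$ are a basis of $L^*$.
- **(T2)** Let $e_1,\dots,e_n$ be dual to $B_k$. For every $i$ there is $j\ne i$ such that each of the two vectors $e_i\pm e_j$ is sent to $\pm2$ by some form in $B_{k-1}\cup B_{k+1}$.
- **(T3)** The boxes $C_{k-1}$ and $C_k$ have different centers.

Call $v\in L$ *$k$-short* if $|\xi(v)|\le1$ for all $\xi\in B_{k-1}\cup B_k$. By (T2), neither of the vectors $e_i\pm e_j$ is both $k$-short and $(k+1)$-short.

*Construction 3.1.3.* Let $\mathcal D_k$ be the decomposition of $L_{\mathbb R}$ by the hyperplanes $\xi\in\mathbb Z$, for $\xi\in B_{k-1}\cup B_k$. By (T1), its vertex set is $L$. A subset of $L$ lies in a cell of $\mathcal D_k$ exactly when all its differences are $k$-short.

On the slab $k\le h\le k+1$ use the integral affine coordinates
$$t=h-k,\qquad x_i=\xi_i(p-tc),$$
where $B_k=\{\xi_i\}$ and $c$ is the corner of $C_k$ appearing in 3.1.1. In these coordinates the box becomes $\{0,1\}^n$. Changing the sign of $\xi_i$ replaces $x_i$ by $t-x_i$.

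Cut the slab by the hyperplanes $x_i\in\mathbb Z$ and $x_i-t\in\mathbb Z$. For each $i$ they divide the $(x_i,t)$-strip into triangles. Each triangle has a unit side on one boundary line and a vertex on the other. A maximal cell is obtained by choosing one triangle for every $i$. It is therefore a join $F*F'$, where $F$ is a unit cube at level $k$ in some set $I$ of coordinate directions, and $F'$ is a unit cube at level $k+1$ in the remaining directions.

The cube $F$ is a union of cells of $\mathcal D_k$, and $F'$ is a union of cells of $\mathcal D_{k+1}$. Subdivide $F*F'$ into the joins of these cells. The faces of a join are joins of faces, so the subdivisions agree on common faces. They induce $\mathcal D_k$ and $\mathcal D_{k+1}$ on the two boundary hyperplanes. Thus the slabs fit together into a polytopal decomposition $\Delta$ of $\mathbb R^{n+1}$.

**Lemma 3.1.4.** *Two lattice points are adjacent in $\Delta$ exactly when they have one of the following forms:*

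1. *$(p,k)$ and $(q,k)$, with $q-p$ being $k$-short;*
2. *$(p,k)$ and $(q,k+1)$, with $q-p\in C_k$.*

*Moreover, $\Delta$ satisfies 2.1.1(1). If all $\mathcal D_k$ are unimodular triangulations, then so is $\Delta$.*

*Proof.* The conditions are necessary by construction. Conversely, let $A$ be a set any two of whose points satisfy them. If $A$ lies at one level $k$, it lies in a cell of $\mathcal D_k$.

Otherwise $A=A_0\cup A_1$ lies at two consecutive levels $k,k+1$. In slab coordinates, $x_i(a_1)-x_i(a_0)\in\{0,1\}$ for all $a_0\in A_0$ and $a_1\in A_1$. Hence each $x_i$ is constant on $A_0$ or on $A_1$, and $A$ projects into one triangle of the $(x_i,t)$-strip. So $A\subset F*F'$ for some $F,F'$. By the shortness condition, $A_0$ lies in a cell of $\mathcal D_k$ contained in $F$, and similarly for $A_1$. Thus $A$ lies in a cell of $\Delta$.

Every lattice point is a vertex of some $\mathcal D_k$. Finally, the join of two unimodular simplices, at consecutive levels and in complementary coordinate directions, is unimodular. $\square$

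### 3.2. Towers are locked

**Theorem 3.2.1.** *The decomposition $\Delta$ of a tower is locked.*

*Proof.* Let $z,z',S$ be as in 2.1.1(2), and put $o=(z+z')/2$. Suppose that the polytopes $\operatorname{Conv}(A\cup\{z,z'\})$ cover a neighborhood of $o$. Then $S\neq\emptyset$, so the levels of $z$ and $z'$ differ by at most two.

*Case 1: both points are at level $k$.* Some $\xi\in B_{k-1}\cup B_k$ has $|\xi(z-z')|\ge2$. If $\xi\in B_k$, no point at level $k+1$ is adjacent to both. If $\xi\in B_{k-1}$, no point at level $k-1$ is adjacent to both. Either way all the polytopes lie on one side of the hyperplane $h=k$, a contradiction.

*Case 2: $z=(p,k-1)$ and $z'=(q,k+1)$.* Then $S$ lies at level $k$, and there
$$S=(p+C_{k-1})\cap(q-C_k).$$
The polytope $\operatorname{Conv}(A\cup\{z,z'\})$ meets level $k$ in $\operatorname{Conv}(A\cup\{o\})$. Hence $(p+q)/2$ is an interior point of $\operatorname{Conv}S$ in $L_{\mathbb R}$.

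The only point of $\frac12L$ in the interior of the convex hull of a box is its center. So $(p+q)/2$ is the center of both $p+C_{k-1}$ and $q-C_k$. Then $C_{k-1}$ and $C_k$ both have center $(q-p)/2$, contrary to (T3).

*Case 3: $z$ is at level $k$ and $z'$ is at level $k+1$.* Use slab coordinates $(x,t)$, translated so that $z=(0,0)$, and write $z'=(w,1)$. Replacing $x_i$ by $t-x_i$ changes $w_i$ to $1-w_i$. We may therefore assume that each $w_i$ is either $0$ or at least $2$. Some $w_i$ is nonzero, because $z,z'$ are not adjacent.

Suppose that $w_i\ge2$. A point of $S$ at $t=0$ has $|x_i|\le1$ and $w_i-x_i\in\{0,1\}$. A point of $S$ at $t=1$ has $x_i\in\{0,1\}$ and $|w_i-x_i|\le1$. Therefore $w_i=2$, and $x_i=1$ on $S$. If there were two such indices $i,i'$, all the polytopes would lie in the hyperplane $x_i=x_{i'}$. So $w=2e_i$.

Let $l\ne i$. The coordinate $x_l$ vanishes at $z$ and $z'$. On $S$ it takes values in $\{-1,0\}$ at $t=0$, and in $\{0,1\}$ at $t=1$. A clique cannot contain both a point with $x_l=-1$ and a point with $x_l=1$. Thus $x_l$ does not change sign on any one of our polytopes.

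Take $j$ as in (T2). For small $\varepsilon>0$, write $o+\varepsilon e_j$ as a convex combination of the points of some $A\cup\{z,z'\}$. There is no cancellation in the coordinates $x_l$ with $l\neq i$. So every point with positive weight has $x_l=0$ for $l\ne i,j$, and one of them has $x_j=1$. That point is $(e_i+e_j,1)$. It is adjacent to $z'=(2e_i,1)$, so $e_i-e_j$ is $(k+1)$-short.

The same argument for $o-\varepsilon e_j$ gives $(e_i-e_j,0)\in S$. This point is adjacent to $z$, so $e_i-e_j$ is also $k$-short. This contradicts (T2). $\square$

### 3.3. Periodic towers in rank three

Now let $n=3$. Condition (T3) can be arranged periodically, for any period $N\ge2$, by translating the boxes. It remains to find periodic sequences of frames.

**Lemma 3.3.1.** *Condition (T2) holds at $k$ if $B_{k-1}$ and $B_{k+1}$ contain nonproportional forms whose coordinates in the basis $B_k$ are all $\pm1$.*

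*Proof.* Let the coordinates be $(a_i)$ and $(b_i)$. The ratios $a_i/b_i$ take both signs. Given $i$, choose $j$ with the opposite ratio. Then one of the two forms is $\pm2$ on $e_i+e_j$, and the other is $\pm2$ on $e_i-e_j$. $\square$

*Example 3.3.2.* For a basis $x,y,u$ of $L^*$, the frames
$$\{x,y,u+x\},\quad\{x,y,u+y\},\quad\{x,y,u-x\},\quad\{x,y,u-y\},$$
repeated cyclically, satisfy (T1) and (T2).

**Lemma 3.3.3.** *There is a tower of period $N$ for $N=4$ and for every $N\ge6$.*

*Proof.* Consider quadruples $Q=(x_1,x_2,x_3,x_4)$ in $L^*$ with sum zero, any three of whose members form a basis. For $i\neq j$ define an operation on them by
$$r_{ij}:\qquad x_i\mapsto-x_i,\qquad x_j\mapsto x_j+2x_i,$$
with the other two members unchanged. It is an involution, and it preserves the frame obtained by omitting $x_j$. Operations with disjoint pairs of indices commute.

Call a word $r_{i_0j_0}\cdots r_{i_{N-1}j_{N-1}}$ *admissible* if it takes $Q$ to $\pm Q$ and $j_{k-1}\ne j_k$ for all $k\in\mathbb Z/N$. Given such a word, put $Q_{k+1}=r_{i_kj_k}Q_k$. Let $B_k$ be $Q_k$ with its $j_k$-th member omitted. These frames have period $N$.

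Up to signs $B_{k-1}\cup B_k=Q_k$, which gives (T1). The member of $Q_k$ omitted from $B_k$ lies in $B_{k-1}$, and it has coordinates $(-1,-1,-1)$ in $B_k$. The corresponding member of $Q_{k+1}$ lies in $B_{k+1}$, and it has the same coordinates with one sign changed. So Lemma 3.3.1 gives (T2).

The following words, of lengths $4$ and $7$, are admissible:
$$r_{14}\,r_{23}\,r_{14}\,r_{23},\qquad\qquad r_{14}\,(r_{13}\,r_{24}\,r_{13})\,(r_{12}\,r_{34}\,r_{12}).$$
The first acts trivially. The second acts as $r_{14}r_{24}r_{34}$, which is $Q\mapsto-Q$.

Each word contains a subword $r_{lm}\,r_{ij}\,r_{lm}$ with $\{i,j,l,m\}=\{1,2,3,4\}$. Replace its middle letter by $r_{ml}\,r_{ij}\,r_{ml}$. The new word is admissible, is two letters longer, and again contains such a subword. This gives all the required lengths. $\square$

**Lemma 3.3.4.** *There is a tower of period $12$ for which $\Delta$ is a unimodular triangulation, whatever the choice of boxes.*

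*Proof.* Let $B=\{x_1,x_2,x_3\}$ be a frame, and let $B'=\{y_1,y_2,y_3\}$ with
$$y_1=x_1+x_2,\qquad y_2=-x_1-x_2-x_3,\qquad y_3=x_2+x_3.$$
Up to signs, $B\cup B'$ is the root system $A_3$. Any three independent roots are a basis. The corresponding hyperplanes cut $L_{\mathbb R}$ into alcoves, which are unimodular tetrahedra.

Define involutions of $L^*$ by
$$\alpha:(x_1,x_2,x_3)\mapsto(-x_3,x_2,-x_1),\qquad \beta:(y_1,y_2,y_3)\mapsto(-y_2,-y_1,y_3).$$
They preserve $B$ and $B'$ respectively. Their product $\gamma=\beta\alpha$ is
$$x_1\mapsto x_3,\qquad x_2\mapsto x_2+2x_3,\qquad x_3\mapsto x_3-x_1.$$
Its characteristic polynomial is $(T-1)(T^2-T+1)$, so $\gamma^6=1$.

Put $B_{2m}=\gamma^mB$ and $B_{2m+1}=\gamma^mB'$. Then $B_{-1}=\alpha B'$ and $B_2=\beta B$. Every $B_{k-1}\cup B_k$ is thus an image of $B\cup B'$ under $\mathrm{GL}(L^*)$. This gives (T1) and, by Lemma 3.1.4, unimodularity.

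It suffices to check (T2) at $k=0$ and $k=1$. Lemma 3.3.1 applies at $k=0$ to the forms $x_1+x_2+x_3$ and $-x_1+x_2-x_3$. At $k=1$ it applies to $x_2=y_1+y_2+y_3$ and $\beta(x_2)=-y_1-y_2+y_3$. $\square$

## 4. Dimension at least four

### 4.1. Proof of Theorem 1.2.1

Let $N$ be the exponent of $H$. Take a tower of period $N$ from Lemma 3.3.3 and a vector $0\ne v\in L$. Translate $C_k$ by $mv$ for $k\equiv0$, and by $-mv$ for $k\equiv1\pmod N$. For large $m$, condition (T3) still holds. By Theorem 3.2.1 we obtain locked decompositions $\Delta_m$ of $\mathbb R^4$, periodic under $L\times N\mathbb Z$.

Fix $c\in C_0$ and $c'\in C_1$ in the original boxes. The edge vectors of $\Delta_m$ include $(c+mv,1)$ and $(c'-mv,1)$. They also include two fixed edge vectors of $\mathcal D_0$ which, together with $v$, span $L_{\mathbb R}$. The determinant of these four vectors is a nonconstant affine function of $m$. Therefore $D(\Delta_m)\to\infty$.

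Put $X=L\times\mathbb Z\times\mathbb Z^{g-4}$. Choose a diagonal sublattice $Y$ with $X/Y\simeq H$, with the entry $N$ at the coordinate $h$. Let $\Sigma_m$ be the product of $\Delta_m$ with the decomposition of $\mathbb R^{g-4}$ into unit cubes. It is $Y$-periodic and lies over $\Delta_m$. So its standard pair $(P_m,\Theta_m)$ is a point of $M(\Delta_m)$.

By Theorem 2.3.2, the whole connected component of this point is contained in $M(\Delta_m)$. By Lemma 2.3.3, any one point belongs to only finitely many of the sets $M(\Delta_m)$. Hence a connected component contains $(P_m,\Theta_m)$ for only finitely many $m$, and there are infinitely many components.

Finally, let $s(h)$ be the piecewise linear function equal to $1$ at the integers $k\equiv1\pmod N$ and to $0$ at the other integers. The map
$$(p,h,u)\mapsto\bigl(p+(m'-m)\,s(h)\,v,\ h,\ u\bigr)$$
takes $\Sigma_m$ to $\Sigma_{m'}$. It is an integral affine isomorphism on each cell, and it commutes with $Y$. Apart from its torus action, the standard pair depends only on the abstract complex of lattice polytopes with its $Y$-action. So $(P_m,\Theta_m)\simeq(P_{m'},\Theta_{m'})$ once the torus actions are forgotten. $\square$

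### 4.2. Proof of Theorem 1.2.2

Repeat 4.1 with the tower of Lemma 3.3.4, translating the boxes with period $12$. Now each $\Delta_m$ is a unimodular triangulation.

A four-dimensional pair in $M(\Delta_m)$ is totally degenerate, and $\pi$ is an isomorphism. Its complex subdivides $\Delta_m$ into lattice polytopes, so it equals $\Delta_m$. There are finitely many sublattices $Y$ of index $|H|$, and by 1.1.4 there is at most one such pair for each.

Thus $M(\Delta_m)$ is a nonempty open set consisting of finitely many closed points. As before, each point belongs to only finitely many of these sets. $\square$

## 5. Dimension at most two

### 5.1. Connectedness

The pairs with abelian $G$ form a connected space. Indeed, they map onto the connected moduli space of abelian varieties of type $H$ by a proper map with connected fibers [Ale1, 3.0.12]. I connect every other pair to them. I treat $g=2$; for $g=1$ only Steps 2 and 4 are needed.

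*Step 1: reduction to totally degenerate pairs.* By [Ale1, 5.4.4], a pair of toric rank one with a given complex is described by:

- a polarized elliptic curve $(E,\lambda)$ and a line bundle defining $\lambda$;
- points $c\in E^t$ and $c^t\in E$ with $\lambda(c^t)=|X/Y|\,c$;
- gluing data, in a torsor under a torus;
- a section, in an open subset of a vector space.

This parameter space is flat over the moduli of elliptic curves. So through every point there passes an irreducible curve on which $j(E)$ is not constant. The limit at a pole of $j$, which exists by 1.1.5, is totally degenerate.

*Step 2: reduction to unimodular triangulations.* For a totally degenerate pair, the sections of $\mathcal O(\Theta)$ have a basis indexed by $X/Y$. Moving $\Theta$ in its linear system, we may assume that all its coefficients are nonzero.

Suppose that integer heights $\psi_\sigma$ are given on the lattice points of the maximal cells $\sigma$. Assume that they agree up to integral affine functions on common faces and under translations by $Y$. Multiply the coefficients of $\Theta$ on $\sigma$ by $s^{\psi_\sigma}$, and the gluing data by the corresponding powers of $s$. This gives a family over $\mathbb G_m$ through the given pair. The complex of its limit at $s=0$ is the subdivision defined by the heights [Ale1, 2.8.6, 5.7].

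Take the heights from a general integral positive definite quadratic form. The limit is then a triangulation using all lattice points. In the plane such a triangulation is unimodular.

*Step 3: flips.* Suppose that two unimodular triangulations differ in the diagonals of one $Y$-orbit of parallelograms. By the construction in Step 2, both occur as limits of the standard pair of the decomposition with those diagonals removed. By the uniqueness in 1.1.4, their pairs lie in the same connected component.

The rest is the classical longest edge argument. Let $[0,v]$ be, up to translation, a longest edge, and suppose that $|v|^2>2$. The third vertex $w$ of an adjacent triangle satisfies $0<\langle w,v\rangle<|v|^2$. On each side, only one lattice point with $\det(v,w)=\pm1$ has this property. So the two third vertices are $w$ and $v-w$, and the triangles form a parallelogram. Its other diagonal is shorter:
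$$|2w-v|^2=\frac{(2\langle w,v\rangle-|v|^2)^2+4}{|v|^2}\le\frac{(|v|^2-2)^2+4}{|v|^2}<|v|^2.$$
Flip the whole $Y$-orbit of this edge. After finitely many flips every triangle is half of a unit square. Further flips make all the diagonals parallel.

*Step 4: smoothing.* The last triangulation is a Delaunay decomposition. Its pair is a limit of pairs with abelian $G$, by Mumford's construction [Ale1, 5.6, 5.7]. $\square$

### 5.2. Failure of finite type

Let $g=2$ and $Y=d_1\mathbb Z\times d_2\mathbb Z$ with $d_2\ge2$. Use all horizontal unit edges. In the strips $k\le h\le k+1$ with $d_2|k$, add the edges with vectors $(m,1)$ and $(m+1,1)$. In the other strips add those with vectors $(0,1)$ and $(1,1)$.

These $Y$-periodic triangulations have $D\ge m$, so they fall into infinitely many affine equivalence classes. By 1.1.4 they give infinitely many strata. A stack of finite type meets only finitely many strata, so $\overline{\mathcal{AP}}_{2,H}$ is not of finite type. This completes the proof of Theorem 1.2.3. $\square$

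## 6. Further questions

1. Is the space connected for principal polarizations? Towers cannot decide this. Conditions (T1) and (T2) force $B_{k-1}\ne B_{k+1}$, so the period is at least three.
2. Is $\overline{\mathcal{AP}}_{3,H}$ connected? By Theorem 2.3.2, one locked periodic decomposition of $\mathbb R^3$ would give a negative answer for some $H$.
3. What happens for the exponents $2$, $3$ and $5$? Are there towers of period $3$ or $5$ in higher rank?
4. Since the number of strata is infinite, there is no obvious way to decide whether two pairs lie in the same connected component. Is there an algorithm?
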